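\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Brieskorn's discriminant knot group problem\\ and arcs of linear perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brieskorn asked in 1972 whether the local fundamental group of the
discriminant complement of an isolated hypersurface singularity stays the same
along the $\mu$-constant stratum. We give a short proof of L\"onne's theorem
that it does for plane curve germs of multiplicity at most $3$. The argument
also applies to quasihomogeneous singularities in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

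Let $S$ be the base of the semi-universal unfolding of an isolated hypersurface
singularity, $D\subset S$ the discriminant and $\Sigma\subset D$ the
$\mu$-constant stratum. The local fundamental group $\pi_1^s(S-D)$ at a point
$s$ is called the \emph{discriminant knot group}. Among the problems on
monodromy which Brieskorn collected for the Carg\`ese conference \cite{Br} is
the following.
\begin{quote}
Does $\pi_1^s(S-D)$ remain unchanged when $s$ moves in $\Sigma$?
\end{quote}

By the theorem of Hamm and L\^e \cite{HL} the group can be read off from a
generic plane section of $D$. But Pham \cite{Ph} found that these sections can
change their topology along $\Sigma$, already for plane curves of multiplicity
$3$. L\"onne \cite{L2} showed that in this case the group nevertheless stays
the same. We prove his theorem in the following form.

\begin{thm}\label{main}
Let $f$ be an isolated plane curve singularity of multiplicity at most $3$.
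For all $s\in\Sigma$ near the origin, inclusion of neighbourhoods induces an
isomorphism
\[
\pi_1^s(S-D)\;\longrightarrow\;\pi_1^0(S-D).
\]
Consequently the discriminant knot group of $f$ does not vary along the
$\mu$-constant stratum.
\end{thm}

The proof in \cite{L2} combines Arnol'd's normal forms and Pham's
classification of generic discriminant curves with a study of special
perturbations $f+tg$, which bridge the jumps of Pham's analytic invariant. From
that article we take the idea of applying the Zariski--van Kampen theorem
twice, to the discriminant and to the bifurcation set, in a direction which is
not generic.

The simplification is to replace the line $f+tg$ by an \emph{arc}, which may
well be singular. All that has to be checked is that its translates along
$\Sigma$ meet the bifurcation set with constant order. For an arc adapted to
the weights of $f$ this follows from a rescaling, in which the terms
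responsible for Pham's phenomenon disappear. The germs of multiplicity $3$
without suitable weights are handled by $f+tx$. So we need neither of the two
classifications, nor the theorem of Hamm and L\^e, nor the topology of any
discriminant curve.

Two related ideas should be mentioned. Unfoldings by linear forms are the basis
of the computations for Brieskorn--Pham polynomials in \cite{L1}, and a
weighted version of Zariski's hyperplane section theorem is due to Shimada
\cite{Sh}.

As the rescaling does not depend on the number of variables, we obtain a second
result with no further computation.

\begin{thm}\label{qh}
The conclusion of Theorem~\ref{main} holds for every quasihomogeneous
polynomial of multiplicity at least $3$ with an isolated critical point.
\end{thm}

Adding squares of new variables does not affect $(S,D)$. Hence the presentation
of the discriminant knot group of a Brieskorn--Pham polynomial in
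\cite[Thm.~9.2]{L1} is valid along its $\mu$-constant stratum, for all
exponents. For plane curves of higher multiplicity in general we do not know
whether suitable arcs exist.

\section{Review of germs of multiplicity three}

Let $f$ be an isolated plane curve singularity of multiplicity $3$. In generic
coordinates it is an unfolding, with parameter $x$, of a function of $y$ of
order $3$. By versality of $y^3-Py+Q$ we can change coordinates so that
\begin{equation}\label{form}
f\;=\;y^3-P(x)y+Q(x),\qquad \ord P\geq2,\quad \ord Q\geq3 .
\end{equation}
The Puiseux roots $y_1,y_2,y_3\in\CC\{x^{1/6}\}$ of $f$ are distinct. Among the
orders of their three differences the smallest occurs at least twice, so these
orders are $a,a,b$ with $1\leq a\leq b$. We call $(a,b)$ the \emph{type} of
$f$.

We use two classical facts about plane curve germs. The embedded topological
type is constant in a $\mu$-constant family \cite{LR}. It determines the
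multiplicities and characteristic exponents of the branches and their
intersection numbers \cite[\S8.4]{BK}.

\begin{lemma}\label{type}
The multiplicity and the type are constant along the $\mu$-constant stratum of
$f$.
\end{lemma}

\begin{proof}
It suffices to express the three orders by the invariants just listed. For
three branches they are the intersection numbers. For two branches they are the
characteristic exponent of the singular branch and, taken twice, half the
intersection number. For one branch they all equal its characteristic exponent.
\end{proof}

Recall that a germ in variables $z_1,\dots,z_n$ is
\emph{semi-quasihomogeneous} of degree $d$, for integer weights $0<w_i<d$, if
it is the sum of a quasihomogeneous polynomial $h$ of degree $d$ with an
isolated critical point and of terms of higher degree. Its Milnor number is
then $\mu=\prod(d/w_i-1)$, and this is also the degree of the proper map
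$\operatorname{grad}h:\CC^n\to\CC^n$, see \cite[\S12]{AGV}.

\begin{lemma}\label{two}
Let $f$ be as in \eqref{form}, of type $(a,b)$.
\begin{enumerate}
\item If $a=b$, then $f$ is semi-quasihomogeneous of degree $18a$ for the
weights $6$ of $x$ and $6a$ of $y$.
\item If $a<b$, then $f_y=3(y-R)(y+R)$ with $R\in\CC\{x\}$, and the two
functions $\phi_\pm(x)=f(x,\pm R(x))$ have the distinct orders $a+2b$ and $3a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots add up to zero, so $3y_i=\sum_j(y_i-y_j)$ has order at least $a$.
Write $y_i=\lambda_ix^a+\cdots$. For the given weights the initial form of $f$
is $h=\prod(y-\lambda_ix^a)$. If $a=b$, the $\lambda_i$ are distinct. Then $h$
is reduced and has an isolated critical point.

If $a<b$, the $\lambda_i$ are $\lambda,\lambda,-2\lambda$ with $\lambda\neq0$,
whence $P=3\lambda^2x^{2a}+\cdots$ and $Q=2\lambda^3x^{3a}+\cdots$. Thus
$a=3a-2a$ is an integer and $P=3R^2$ with $R=\lambda x^a+\cdots\in\CC\{x\}$. We
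get $\phi_\pm=Q\mp2R^3$, so $\phi_-$ has order $3a$. Finally the discriminant
$-27\phi_+\phi_-=4P^3-27Q^2=\prod_{i<j}(y_i-y_j)^2$ has order $4a+2b$.
\end{proof}

The orders in (2) are the polar invariants of Teissier \cite{Te}.

\section{Existence of suitable arcs}

By an \emph{arc of linear forms} we mean a holomorphic family $\ell_t$ of
linear forms with $\ell_0=0$. Let $f$ have Milnor number $\mu$. For small $t$
the function $f+\ell_t$ has $\mu$ critical points near the origin, counted with
multiplicity. With $c_1(t),\dots,c_\mu(t)$ the corresponding critical values,
we put
\[
N(f,\ell)\;=\;\ord_t\prod_{i\neq j}\big(c_i(t)-c_j(t)\big).
\]
We determine this number for one arc in each case of Lemma~\ref{two}.
\medskip

First let $f=h+\cdots$ be semi-quasihomogeneous, in any number of variables.
For $\alpha\in\CC^n$ take
\[
\ell_t\;=\;\sum\alpha_i\,t^{d-w_i}z_i .
\]
Then, uniformly on compact subsets of $\CC^n$,
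\[
t^{-d}\,(f+\ell_t)(t^{w_1}z_1,\dots,t^{w_n}z_n)\;\longrightarrow\;
h(z)+\alpha\cdot z\qquad\text{as } t\to0 .
\]
The limit has $\mu$ critical points, with values
$\kappa_1(\alpha),\dots,\kappa_\mu(\alpha)$ say. They are limits of $\mu$
critical points of the left hand side. Undoing the rescaling we obtain all
$\mu$ critical points of $f+\ell_t$ near the origin, and so
$c_i(t)=t^d(\kappa_i(\alpha)+o(1))$. Therefore
\begin{equation}\label{bound}
N(f,\ell)\;\geq\;d\mu(\mu-1),
\end{equation}
with equality if the $\kappa_i(\alpha)$ are distinct.

Such an $\alpha$ exists. Indeed, near a regular value of
$-\operatorname{grad}h$ the critical points $p_i(\alpha)$ of $h+\alpha\cdot z$
are distinct and holomorphic in $\alpha$. The gradient of
$\kappa_i=h(p_i)+\alpha\cdot p_i$ with respect to $\alpha$ is $p_i$, so no
difference $\kappa_i-\kappa_j$ with $i\neq j$ vanishes identically.
\medskip

Next let $f$ be of type $(a,b)$ with $a<b$, and take $\ell_t=tx$. The critical
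points of $f+tx$ lie on the two branches $y=\pm R(x)$ of $f_y=0$, on which
$f_x=\phi_\pm'$. In particular $\mu=\ord\phi_+'+\ord\phi_-'$. Consider one
branch and write $\phi=Ax^m+\cdots$ with $A\neq0$ for the function belonging to
it. The equation $\phi'(x)+t=0$ has $m-1$ solutions
$x=\xi t^{1/(m-1)}+\cdots$, one for each root $\xi$ of $mA\xi^{m-1}=-1$. They
give the critical values
\[
\phi(x)+tx\;=\;\big(1-\tfrac1m\big)\,\xi\,t^{m/(m-1)}+\cdots .
\]
For $m=3a$ and $m=a+2b$ together these are $\mu$ series with pairwise distinct
leading terms. So the order of $c_i-c_j$ is the smaller of the orders of $c_i$
and $c_j$. Hence $N(f,\ell)$ is finite and depends only on $(a,b)$.
\medskip

In view of Lemma~\ref{two} we have proved the following.

\begin{prop}\label{arcs}
Let $f$ belong to one of these classes of germs:
\begin{enumerate}
\item the germs \eqref{form} of a fixed type,
\item the semi-quasihomogeneous germs of fixed weights and degree.
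\end{enumerate}
Then there is an arc $\ell$ of linear forms such that $N(f,\ell)$ is finite and
$N(\tilde f,\ell)\geq N(f,\ell)$ for all $\tilde f$ in the same class.
\end{prop}

\begin{remark}
The generic coefficients $\alpha$ serve to break symmetries. For instance, if
$3$ divides $\nu+1$, then $y^3-txy+x^{\nu+1}$ is invariant under
$(x,y)\mapsto(\omega x,\omega^{-1}y)$ for $\omega^3=1$, and its non-zero
critical values coincide in triples. So this perturbation does not give the
reduced discriminant curve required in case $(b)$ of \S3 of the arXiv version
of \cite{L2}. Our proof is independent of that computation.
\end{remark}

\section{A Zariski theorem for arcs}

We begin with the classical theorem on which everything rests, cf.\ \cite{vK}
and \cite[Ch.~1]{L1}, and recall its proof.

Let $U$ be a ball and $\Delta$ an open disc or all of $\CC$. Let
$H\subset\Delta\times U$ be the zero set of a monic polynomial in the first
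variable, with coefficients holomorphic on $U$ and roots confined to a compact
subset of $\Delta$. The number of distinct roots is maximal on the complement
$U^\circ$ of a hypersurface in $U$. Over $U^\circ$ the punctured discs
$\Delta_v=\Delta\times\{v\}-H$ form a fibre bundle. A point $e$ near the
boundary of $\Delta$ provides a section, so $\pi_1(U^\circ,v)$ acts on
$\pi_1(\Delta_v)$ by monodromy.

\begin{thm}[Zariski, van Kampen]\label{zvk}
For each $v\in U^\circ$ the map $\pi_1(\Delta_v)\to\pi_1(\Delta\times U-H)$ is
onto. Its kernel is normally generated by the elements
$\gamma^{-1}\gamma^\beta$ with $\gamma\in\pi_1(\Delta_v)$ and
$\beta\in\pi_1(U^\circ,v)$.
\end{thm}

\begin{proof}
The bundle has fundamental group $\pi_1(\Delta_v)\rtimes\pi_1(U^\circ)$.
Filling in the hypersurface over $U-U^\circ$ amounts to killing one meridian
for each component of $U-U^\circ$. These meridians can be taken in
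$\{e\}\times U^\circ$, and they normally generate $\pi_1(U^\circ)$ since $U$ is
simply connected. So we divide by the normal closure of $\pi_1(U^\circ)$, which
leaves the stated quotient of $\pi_1(\Delta_v)$.
\end{proof}

Now let $1,g_1,\dots,g_{\mu-1}$ represent a basis of the Jacobian algebra of
$f$. The semi-universal unfolding, unique up to isomorphism, is
\[
F_v-u,\qquad F_v=f+\sum v_ig_i,\qquad (u,v)\in S=\CC\times T,
\]
with $T$ a sufficiently small ball in $\CC^{\mu-1}$. In terms of the critical
values $c_i(v)$ of $F_v$, the discriminant $D\subset S$ and the
\emph{bifurcation set} $B\subset T$ are the zero sets of the holomorphic
functions
\[
\prod_i\big(u-c_i(v)\big)\qquad\text{and}\qquad
\delta(v)=\prod_{i\neq j}\big(c_i(v)-c_j(v)\big).
\]
A point $s=(u,v)$ lies in $\Sigma$ if $F_v$ has a single critical point, with
value $u$. We write $f_s$ for the germ of $F_v-u$ at that point.

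For a ball $U\subset T$ put $G(U)=\pi_1(\CC\times U-D)$. Theorem~\ref{zvk}
applies with $H=D$ and $U^\circ=U-B$. For two balls $U_1\subset U_0$ it
presents $G(U_1)$ and $G(U_0)$ as quotients of the same free group, and shows:
\begin{equation}\label{star}
\text{if $\pi_1(U_1-B)\to\pi_1(U_0-B)$ is onto, then $G(U_1)\to G(U_0)$ is
bijective.}
\end{equation}

Let $s=(u,v)\in\Sigma$. By the local conic structure of $B$, inclusion
identifies the groups $\pi_1(U-B)$ for all balls $U$ centred at $v$ below a
certain radius. We call these balls \emph{small}. By \eqref{star} the same
holds for $G(U)$. As $s$ is the only point of $D$ over $v$, it has arbitrarily
small neighbourhoods $\Delta\times U$ for which
$\Delta\times U-D\subset\CC\times U-D$ is a homotopy equivalence. Hence
$\pi_1^s(S-D)=G(U)$ for any small ball $U$ at $v$.

\begin{prop}\label{crit}
Let $\eta:(\CC,0)\to(T,0)$ be any holomorphic map, and suppose that
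\[
N(v)\;=\;\ord_t\,\delta\big(v+\eta(t)\big)
\]
is finite for $v=0$. Then $\pi_1^s(S-D)\to\pi_1^0(S-D)$ is an isomorphism for
all $s=(u,v)\in\Sigma$ near the origin which satisfy $N(v)\geq N(0)$.
\end{prop}

\begin{proof}
Fix a small ball $U_0$ at $0$ and put $\Phi(t,v)=v+\eta(t)$. By Weierstrass
preparation there are a disc $\Delta$ and a ball $U$, both centred at $0$, such
that $\Phi$ maps $\Delta\times U$ into $U_0$, and $\delta\circ\Phi$ is there a
unit times a monic polynomial in $t$ of degree $N(0)$, with roots in a compact
subset of $\Delta$. Let $H=\Phi^{-1}(B)$ be its zero set. On $\{0\}\times U$
the map $\Phi$ is the inclusion of one small ball into another, so
\[
\Phi_*:\pi_1(\Delta\times U-H)\longrightarrow\pi_1(U_0-B)
\]
is onto.

Suppose $v\in U$ and $N(v)\geq N(0)$. Then all roots over $v$ are at $t=0$. Let
$U_1\subset U_0$ be a small ball at $v$. By continuity we find a disc
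$\Delta'\subset\Delta$ about $0$ and then a point $v'\in U^\circ$ close to $v$,
such that $\Phi(\Delta'\times\{v'\})\subset U_1$ and all roots over $v'$ lie in
$\Delta'$. Theorem~\ref{zvk} now gives a surjection
\[
\pi_1(\Delta'_{v'})\;\cong\;\pi_1(\Delta_{v'})\;\onto\;
\pi_1(\Delta\times U-H)\;\onto\;\pi_1(U_0-B).
\]
It factors through $\pi_1(U_1-B)$, and the claim follows from \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In multiplicity $2$ we may take $F_v=y^2+x^{\mu+1}+\sum_{i=1}^{\mu-1}v_ix^i$.
Then $\Sigma=\{0\}$ and there is nothing to show.

In multiplicity $3$ put $f$ in the form \eqref{form}. Since $f_y=3y^2-P$, the
monomials $x^i$ and $x^iy$ span the Jacobian algebra, and we choose the $g_i$
among them. We can include $x$ and $y$, because $f_x$ and $f_y$ vanish to order
at least $2$. The arc $\ell$ of Proposition~\ref{arcs} is then an arc $\eta$ in
$T$, that is, $F_{v+\eta(t)}=F_v+\ell_t$.

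Let $s=(u,v)\in\Sigma$. The function $F_v-u$ has the shape
$y^3-\tilde P(x)y+\tilde Q(x)$. By Lemma~\ref{type} its singular point has
multiplicity $3$, and so lies on $\partial_y^2F_v=6y=0$. After a translation in
$x$ the germ $f_s$ is therefore of the form \eqref{form}, and by the same lemma
it has the type of $f$. The translation adds a constant to each $\ell_t$, which
does not affect differences of critical values. Thus
\[
N(v)\;=\;N(f_s,\ell)\;\geq\;N(f,\ell)\;=\;N(0),\qquad N(0)<\infty,
\]
and Proposition~\ref{crit} gives the isomorphism.

By openness of versality the unfolding is also semi-universal for each $f_s$,
so the same conclusion holds near every point of $\Sigma$. The group is
therefore constant along the stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qh}]
Let $f$ have weighted degree $d$ and take monomials for the $g_i$. As the
multiplicity is at least $3$, all weights are less than $d$ and all variables
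occur among the $g_i$. By a theorem of Varchenko \cite{Va}, the germ $\Sigma$
is the linear subspace on which $u$ and the coefficients of all $g_i$ of degree
less than $d$ vanish. So for $s\in\Sigma$ near the origin $f_s$ is
semi-quasihomogeneous with the weights and degree of $f$. We conclude as before
with Propositions~\ref{arcs} and~\ref{crit}.
\end{proof}

\end{document}
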